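# On the degree distribution of horizontal visibility graphs associated to chaotic logistic maps: exact tail exponents for almost every parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay rate of the degree distribution of a horizontal visibility graph is widely used to separate chaos from noise. For chaotic maps it has been obtained from fits or from a maximum entropy hypothesis, because diagrammatic expansions treat one degree at a time. Here we control these expansions to all orders, uniformly in the degree. For Lebesgue-almost every logistic map without an attracting cycle, we prove that the in-degree, the out-degree and the total degree have exponential tails, and we determine the three exponents. Each is the smaller of its white-noise value and the logarithm of a least multiplier of the cycles in the attractor. On a set of parameters of positive measure, all three equal their white-noise values. The fully chaotic map, which is the usual test case, obeys a different law, and we find its exponents as well.

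## I. INTRODUCTION

The horizontal visibility graph (HVG) of a series $\{x_t\}$ has one node for each time. Two nodes are linked when every datum between them is smaller than both [2]. Orienting the links forward in time gives the directed graph (DHVG) and splits the degree as $k=k_\leftarrow+k_\rightarrow$ [3]. We study the exponent

$$\lambda=-\lim_{K\to\infty}\frac1K\ln \mathrm{Prob}(k\ge K)$$

and its directed analogues $\lambda_\leftarrow$ and $\lambda_\rightarrow$. White noise has $\lambda=\ln(3/2)$ and $\lambda_\leftarrow=\lambda_\rightarrow=\ln2$ [2,3]. Lacasa and Toral [4] proposed $\lambda<\ln(3/2)$ as a signature of chaos, and Ravetti et al. [5] found numerical exceptions to this rule.

The closest earlier work is that of Lacasa [1]. He expands each degree probability in diagrams ordered by their number of hidden variables. For the logistic map $H_r(x)=rx(1-x)$ at $r=4$, he sums the out-degree series for $k_\rightarrow\le3$ and estimates the tails under a maximum entropy hypothesis. For $r<4$, the band decomposition of [6] leaves the contribution of the top chaotic band undetermined, while [7] concerns entropies of the degree sequence.

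Degrees are numbers of records, and several limit theorems for records of chaotic maps are known [8–10]. They do not reach the exponentially small probabilities that define $\lambda$. We know of no earlier determination of these exponents for typical chaotic parameters.

In section II we collect all diagrams into two positive operators, and in section III we state the results. Section IV estimates the operators. Sections V and VI prove matching upper and lower bounds for the tails. Section VII treats parameters near $r=4$, and section VIII concludes.

Three ideas are borrowed: the bound periods of Benedicks and Carleson [11], the control of returns by shrinking pullbacks as in [12], and the Poisson description of independent record values [19], which guides section VI.

## II. A RESUMMED FORMALISM FOR DEGREE DISTRIBUTIONS

### A. Setting

For $3<r\le4$, an increasing affine change of variable turns $H_r$ into

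$$f(x)=1-ax^2,\qquad a=r(r-2)/4,$$

acting on $I=[-\beta,\beta]$, where $a\beta^2=1+\beta$. Write $c_n=f^n(0)$. The letters $c,C$ denote positive constants that may depend on the map and on auxiliary parameters already fixed.

We call the parameter *typical* if the following hold.

- **(T1)** $|Df^n(c_1)|\ge Ce^{cn}$ for all $n$.
- **(T2)** $\ln|c_n|=o(n)$.
- **(T3)** The critical orbit is equidistributed for the absolutely continuous invariant probability $\mu$.

Avila and Moreira proved that almost every parameter without an attracting cycle is typical: see [13] for (T1) and (T2), and [14] for (T3). The parameter $r=4$ satisfies (T1) and (T2) but not (T3). Throughout, the parameter is either typical or $r=4$.

We use three known consequences of (T1).

**(F1)** [15–17] The measure $\mu$ exists and is ergodic. Its support $A\subset[-1,1]$ is a finite union of intervals, with $0$ in its interior and with endpoints on the critical orbit. The forward images of any subinterval of $A$ cover $A$. If $m$ denotes Lebesgue measure on $A$, then
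$$c\,m(E)\le\mu(E)\le C\,m(E)^{1/2}.$$

**(F2)** [18] There are $\chi,\rho_0>0$ and $0<\kappa\le1$ with the following property. For every complex disc $B(x,\rho)$ with $x\in I$ and $\rho\le\rho_0$, each component of $f^{-n}B(x,\rho)$ has diameter at most $C\rho^\kappa e^{-\chi n}$.

The cited statement is the case $\rho=\rho_0$. The general case follows because a disc of radius $\rho$ needs at least $\lfloor c\ln(\rho_0/\rho)\rfloor$ iterates to reach radius $\rho_0$. In particular, the multiplier of a cycle of period $q$ has modulus at least $e^{\chi q}$.

**(F3)** (Mañé; see [15, Ch. III]) The measure of the set of points of $I$ that avoid a fixed neighbourhood of $0$ for $n$ steps decays exponentially in $n$.

### B. Degrees and records

Probabilities refer to the stationary bi-infinite orbit with marginal $\mu$. Define the *height* of $x\in A$ by $s(x)=-\ln|x|\ge0$. The datum $x_{t+1}$ is an increasing function of $s(x_t)$, so the series of heights has the same graph, shifted by one step. From now on, "higher" and "lower" refer to $s$. We discard the countably many orbits that contain $0$ or a tie.

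A term of a sequence is a *forward record* if it is higher than all earlier terms. It is a *backward record* if it is higher than all later terms. Let $x_{-n'}$ and $x_n$ be the nearest nodes higher than $x_0$. Then:

- $k_\rightarrow-1$ is the number of forward records of $x_1,\dots,x_{n-1}$, so $k_\rightarrow$ is a function of $x_0$;
- $k_\leftarrow-1$ is the number of backward records of $x_{-n'+1},\dots,x_{-1}$.

Let $Sy=f^\tau y$ be the first iterate higher than $y$. Let $d(y)$ be the number of backward records of $y,\dots,f^{\tau-1}y$, and put
$$d^+(y)=d(y)+k_\rightarrow(Sy).$$

If a shift-invariant rule maps one class of nodes injectively into another, then by stationarity the first class is no more probable than the second. Sending each node with $k_\leftarrow\ge2$ to the highest of its $k_\leftarrow-1$ backward records therefore gives

$$\mathrm{Prob}(k_\leftarrow>K)\le\mu(d\ge K),\qquad \mathrm{Prob}(k>K)\le\mu(d^+\ge K)+\mu(k_\rightarrow\ge K).\tag{1}$$

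### C. Edge operators

A *path* is an orbit segment $y,fy,\dots,f^ny$ with $y\in A$. Its *weight* is $1/|Df^n(y)|$. Suppose a family of paths has distinct starting points. By change of variables, the measure of these points is the integral over $x$ of the total weight of the paths ending at $x$.

An *edge* is a path of length $n\ge1$ whose interior points are lower than both ends. It is an *up edge* if it ends higher than it starts, and a *down edge* otherwise. Put

$$\mathcal U\varphi(x)=\sum_{\text{up edges }y\to x}\frac{\varphi(y)}{|Df^n(y)|},\qquad \mathcal D\varphi(x)=\sum_{\text{down edges }y\to x}\frac{\varphi(y)}{|Df^n(y)|}.$$

The interior points are the hidden variables of [1], so each operator contains all orders of the expansion. Successive forward records are joined by up edges, and successive backward records by down edges. Operator norms are taken in the supremum norm.

## III. LOGISTIC MAPS: EXACT RESULTS FOR THE DEGREE EXPONENTS

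Consider the multipliers of the cycles contained in $A$. Let $\Lambda_\leftarrow$ be the least positive multiplier. Let $\Lambda_\rightarrow$ be the least among the positive multipliers and the squares of the negative ones. By (F2), $1<\Lambda_\rightarrow\le\Lambda_\leftarrow$, and only finitely many cycles can affect the formulas below.

**Theorem 1.** For every typical parameter, and hence for almost every $r$ for which $H_r$ has no attracting cycle, the three exponents exist and

$$\lambda=\ln\min\{3/2,\Lambda_\rightarrow\},\qquad \lambda_\rightarrow=\ln\min\{2,\Lambda_\rightarrow\},\qquad \lambda_\leftarrow=\ln\min\{2,\Lambda_\leftarrow\}.$$

**Theorem 2.** Every interval $(r_0,4)$ contains a set of typical parameters of positive measure on which $\Lambda_\rightarrow>2$. On this set, $\lambda=\ln(3/2)$ and $\lambda_\rightarrow=\lambda_\leftarrow=\ln2$.

**Theorem 3.** For $r=4$ the exponents exist. They are $\lambda_\leftarrow=\ln 2$, $\lambda_\rightarrow=\ln z_1$ and $\lambda=\ln z_2$, where

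$$z_1+\log_2z_1=2,\qquad 2z_2+\log_2z_2=3.$$

Table I compares Theorem 3 with the earlier estimates.

| Exponent at $r=4$ | Maximum entropy [1] | Fit [4] | Theorem 3 |
|---|---|---|---|
| $\lambda_\rightarrow$ | $0.357$, refined to $0.372$ | | $\ln z_1\approx0.3764$ |
| $\lambda$ | $\ln(4/3)\approx0.288$ | $0.26$ | $\ln z_2\approx0.2677$ |

*Table I. Published estimates and exact values for the fully chaotic map.*

We prove Theorems 1 and 3 together. Put $\gamma=0$ for typical parameters and $\gamma=1/\ln2$ for $r=4$.

## IV. SUMMING THE HIDDEN VARIABLES

### A. High levels: white-noise weights

For $s(x)\ge t$, let $\Pi_t(x,W)$ be the total weight of the paths of positive length from a set $W$ to $x$ whose interior points have height less than $t$.

**Lemma 1.** Fix $\eta>0$ and $M\ge1$, and let $W=\{t'\le s<t'+\eta\}$. As $t\to\infty$,

$$\Pi_t(x,W)=(1+o(1))\,(1-e^{-\eta})\,e^{t-t'},$$

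uniformly for $s(x)\ge t$ and $t/2\le t'\le Mt$.

**Proof.** Put $u=e^{-t}$ and $V=B(0,\sqrt u)$. Take any path that ends in $[-2u,2u]$ and whose other points have height at most $2Mt$. Pull $V$ back along it.

Suppose the $i$-th pullback contains $0$, with $i\ge1$. Then $|c_i|<e^{-t/2}$, and (T2) forces $i/t\to\infty$. By (F2), this pullback has diameter less than $e^{-2Mt}$. That is impossible, since it also contains a point of the path.

Hence every inverse branch $\psi$ along the path is univalent on $V$ and omits $0$. Koebe's quarter theorem gives $\sqrt u\,|\psi'(0)|\le4|\psi(0)|$. Now move the end of the path within $[-2u,2u]$. By Koebe's distortion theorem, the weight changes by a factor $1+O(\sqrt u)$, and the height of each earlier point changes by $O(\sqrt u)$.

Fix a small $\theta>0$. Let $W^+$ and $W^-$ be $W$ with its range of heights widened or narrowed by $\theta$ at both ends.

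For each path counted by $\Pi_t$, with length $n$ and branch $\psi$, consider the interval $\psi((-e^{-\theta}u,e^{-\theta}u))$. It lies in $W^+$, and its points first exceed height $t+\theta$, among positive times, at time $n$. Intervals with different $n$ are therefore disjoint. Those with equal $n$ lie in different components of $f^{-n}V$. Thus
$$2e^{-\theta}u\,\Pi_t\le(1+o(1))\,m(W^+).$$

Conversely, almost every point of $W^-$ has a first positive time at which its height is at least $t-\theta$. Applying the corresponding branch $\psi$ to $x$ gives a path counted by $\Pi_t$. The intervals $\psi([-e^\theta u,e^\theta u])$ cover $W^-$ up to a null set, so
$$2e^{\theta}u\,\Pi_t\ge(1-o(1))\,m(W^-).$$

Let $\theta\to0$ and use $m(W)=2e^{-t'}(1-e^{-\eta})$. $\square$

### B. Low levels: the role of cycles

Let $\mathcal U_T$ and $\mathcal D_T$ be the operators restricted to edges with both ends of height at most $T$.

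**Lemma 2.** Fix $T>0$.

(a) The paths of length $n$ that end at $x$ and whose other points have height at most $T$ have total weight at most $Ce^{-cn}$, uniformly in $x$.

(b) If $1<z<\Lambda_\rightarrow$, then $\sum_jz^j\|\mathcal U_T^j\|<\infty$. If $1<z<\Lambda_\leftarrow$, then $\sum_jz^j\|\mathcal D_T^j\|<\infty$.

**Proof.** (a) By (F2), choose $\rho$ so that all pullbacks of $B(x,\rho)$ have diameter less than $e^{-T}/2$. Along the paths considered, they are then univalent. The corresponding images of $I\cap B(x,\rho/2)$ are disjoint, and by Koebe's theorem each has length at least $c$ times the weight. Their points avoid $(-e^{-T}/2,e^{-T}/2)$ for $n$ steps. Apply (F3).

(b) Let $\Lambda$ be the relevant constant, and choose $\theta\in(1/2,1)$ with $z<\Lambda^\theta$. We will take $n_0$ large, and then divide the range of $|x|$ into cells of small width $\zeta$. An edge with both ends in one cell is *short* if its length is at most $n_0$, and *long* otherwise.

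Consider a run of $j$ consecutive short edges with a prescribed end. Since $f$ is even, a short edge of length $n$ ending at $x$ satisfies $|f^nx-x|\le4^n\zeta$. For small $\zeta$, the point $x$ is therefore close to some $\xi\in A$ with $f^n\xi=\xi$.

There are finitely many periodic points of period at most $n_0$, and their moduli are distinct and nonzero. So all nodes of the run are close to the same $\xi$, after changing the sign of the first node if necessary.

Let $q$ be the period of $\xi$ and $g=f^q$. The run is an orbit of $g$ inside a neighbourhood of $\xi$ on which $|g'|\ge|g'(\xi)|^\theta$. It is determined by its end, the initial sign, and the number $\ell$ of iterates of $g$. There are two cases.

- If $g'(\xi)>0$, we use $\ell\ge j$.
- If $g'(\xi)<0$, note that the nodes are monotone in position and move away from $\xi$. All but the first therefore lie on one side of $\xi$, which gives $\ell\ge2(j-1)$. For down edges this is the lower side. An edge between two such nodes would have an interior point on the higher side, so in that case $j=1$.

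Summing over $\ell$, the runs of $j$ short edges have total weight at most $C_0\Lambda^{-\theta(j-1)}$, where $C_0=2/(1-e^{-\chi/2})$. With a factor $z$ per edge, all runs together, including the empty one, thus have norm at most some $R_0$ that does not depend on $n_0$.

By (a), we can choose $n_0$ so that the long edges have norm less than $1/(2zR_0)$. Chains that stay in one cell then contribute at most $2R_0$. Finally, $|x|$ is monotone along a chain, so at most $\lceil1/\zeta\rceil$ of its edges change cell. These edges have finite norm by (a). $\square$

### C. Leaving the critical point: bound periods

For an integer $\sigma$, let $J_\sigma=\{\sigma\le s<\sigma+1\}$. Given $0<\varepsilon\le1/2$, let $p=p(\sigma)$ be the least integer with
$$|Df^{p-1}(c_1)|\ge e^{(2-\varepsilon)\sigma}.$$
By (T1), $p\le C\sigma$. For $w\in J_\sigma$, we call $fw,\dots,f^pw$ its *bound segment*.

**Lemma 3.** For large $\sigma$ and $w\in J_\sigma$, the following hold.

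(a) The points of the bound segment have height at most $\varepsilon\sigma$, and $|f^pw-c_p|\ge ce^{-\varepsilon\sigma}$.

(b) On $J_\sigma$, the map $f^p$ is at most two-to-one and $|Df^p|\ge ce^{(1-\varepsilon)\sigma}$.

(c) For typical parameters, every subsequence of the bound segment with monotone heights has at most $\varepsilon\sigma$ terms. For $r=4$, the heights increase along the whole segment, and $p=(1-\varepsilon/2)\gamma\sigma+O(1)$.

In both cases the segment has at most $\varepsilon\sigma$ backward records and at most $(\gamma+\varepsilon)\sigma$ forward records.

**Proof.** Let $L=[f(e^{-\sigma}),c_1]$. As long as $i\le p$ and $Df^{i-1}$ has distortion at most $2$ on $L$, we have $|f^{i-1}L|\le16e^{-\varepsilon\sigma}$. The logarithm of the distortion at the next step is then at most

$$C\sum_{i\le p}e^{-\varepsilon\sigma}/|c_i|,\tag{2}$$

which tends to zero by (T2). By induction, the distortion stays below $2$ up to $i=p$. This gives (a), (b) and $|f^iw-c_i|\le16e^{-\varepsilon\sigma}$.

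For (c) at a typical parameter, fix $n_0$. The closed set
$$Z=\{x:\ \big||f^nx|-|x|\big|\le3\zeta\text{ for some }1\le n\le n_0\}$$
shrinks to a finite set as $\zeta\to0$. Choose $\zeta$ with $\mu(Z)<1/n_0$. Each pair of successive terms of a monotone subsequence falls into one of three classes.

- The terms are more than $n_0$ steps apart. There are at most $p/n_0$ such pairs.
- Their moduli differ by more than $\zeta$. There are at most $1/\zeta$ such pairs.
- The first term has an index $i$ with $c_i\in Z$. By (T3), there are at most $p/n_0$ such pairs for large $\sigma$.

Taking $n_0$ large proves the claim.

For $r=4$, we have $|Df^{p-1}(c_1)|=4^{p-1}$. The segment stays near $\pm1$, where $|fx|<|x|$. $\square$

## V. CHAINS OF EDGES: UPPER BOUNDS

In this section $0<\varepsilon<1/10$.

### A. Forward records

Let $N_t(v)$ be the number of forward records of $v,fv,\dots$ with height at most $t$.

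**Lemma 4.** If $1<z<\Lambda_\rightarrow$, then $\sum_{j\ge0}z^j\,\mathcal U^j1(x)\le Ce^{(z+\varepsilon)s(x)}$. Consequently, uniformly in $t\ge0$,

$$\int z^{N_t}\,dm\le Ce^{(z-1+\varepsilon)t}.\tag{3}$$

Moreover,

$$\text{the paths whose highest point is their end }x\text{ have total weight at most }Ce^{2s(x)}.\tag{4}$$

**Proof.** Put $b=z+\varepsilon$. Let $\mathcal U'$ be the part of $\mathcal U$ formed by edges that start above height $T$. Group their starting points into the windows $s(x)-i\eta\le s<s(x)-(i-1)\eta$, for $i\ge1$. Lemma 1, with $t$ the top of each window, gives

$$z\,\mathcal U'e^{bs}\le(1+o(1))\,\frac{z(e^\eta-1)}{1-e^{-b\eta}}\,e^{bs}\qquad(T\to\infty).$$

The fraction tends to $z/b<1$ as $\eta\to0$. Fix $\eta$ and $T$ so that the whole factor is less than one.

A chain of up edges consists of edges of $\mathcal U_T$, then at most one edge crossing the level $T$, then edges of $\mathcal U'$. Lemma 2 bounds the first two parts by a constant. A geometric series bounds the third.

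For (3), use $m(N_t>j)=\int_{s\le t}\mathcal U^j1\,dm$. For (4), split each path at its forward records, and apply the first assertion with values satisfying $z+\varepsilon<2$. $\square$

### B. Backward records

Down edges need more care, because an edge that starts very close to $0$ can have a large weight. We treat such an edge together with the rest of its bound segment.

**Lemma 5.** If $1<z<\min\{2,\Lambda_\leftarrow\}$, then

$$B_z(x):=\sum_{y:\,Sy=x}\frac{z^{d(y)}}{|Df^\tau(y)|}\le Ce^{(z-1+\varepsilon)s(x)}.$$

**Proof.** Put $b=z-1+\varepsilon$ and $\varphi=e^{-bs}$, and let $T$ be a large integer.

Let $x'$ be the point preceding $x$ on the path from $y$. Since $|fx'|<|x'|$, we have $|x'|\ge1/2$. So the last iterate has bounded weight, and $s(x')<T$.

The backward records of the path from $y$ to $x'$ form a chain of $d(y)-1$ down edges. Starting at $y$, we follow this chain by moves of two kinds, for as long as the current record $w$ has height at least $T$.

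*Regular move.* If the next record $w'$ has $s(w')\ge\varepsilon s(w)$, move to $w'$. Apply Lemma 1 with $t=s(w')\ge\varepsilon T$, $M=1/\varepsilon$, and windows starting at $t+i\eta$ for $i\ge0$. The sum of $z\cdot\text{weight}\cdot\varphi(w)$ over the regular moves ending at $w'$ is at most

$$(1+o(1))\,\frac{z(1-e^{-\eta})}{1-e^{-(1+b)\eta}}\,\varphi(w').\tag{5}$$

The fraction tends to $z/(1+b)<1$ as $\eta\to0$.

*Skip.* Otherwise, let $w\in J_\sigma$, and move to the first record $w'$ that comes at least $p(\sigma)$ steps after $w$. This record exists: the bound segment is lower than $w$ and $x$ is higher, so $x'$ comes at least $p$ steps after $w$.

By Lemma 3, a skip covers at most $\varepsilon\sigma+1$ edges. Also $s(w')<\varepsilon(\sigma+1)$, and $w'$ is the highest point of the path from $f^pw$ to $w'$. By Lemma 3(b), by (4), and because $\varphi(w)\le\varphi(w')$, the corresponding sum over skips ending at $w'$ is at most

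$$C\sum_{\sigma\ge T}z^{\varepsilon\sigma}e^{-(1-\varepsilon)\sigma}e^{2\varepsilon\sigma}\,\varphi(w')=o(1)\,\varphi(w')\qquad(T\to\infty).\tag{6}$$

Fix $\eta$ and $T$ so that (5) and (6) add up to at most $\varrho\,\varphi(w')$, with $\varrho<1$. Then all sequences of moves with a given end, weighted by $\varphi(y)$, contribute at most $1/(1-\varrho)$. The rest of the chain consists of edges of $\mathcal D_T$ and is bounded by Lemma 2. The claim follows from $1\le e^{bs(x)}\varphi(y)$. $\square$

### C. Exponential moments

For $x\in J_\sigma$ with $\sigma$ large, Lemma 3 gives
$$k_\rightarrow(x)\le1+(\gamma+\varepsilon)\sigma+N_{\sigma+1}(f^px).$$
If $1<z<\min\{2,\Lambda_\rightarrow\}$, then Lemma 3(b) and (3) yield

$$\int_{J_\sigma}z^{k_\rightarrow}dm\le C\exp\{(z-2+\gamma\ln z+3\varepsilon)\sigma\}.$$

For each of the remaining values of $\sigma$ the integral is finite, because $k_\rightarrow(x)\le1+N_{\sigma+1}(fx)$ and $|Df|$ is bounded below on $J_\sigma$.

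By change of variables, $\int z^d\,dm=\int B_z\,dm$ and $\int z^{d^+}dm=\int B_z\,z^{k_\rightarrow}dm$. Summing over $\sigma$ with $\varepsilon$ small, we obtain, for $z>1$,

$$\begin{aligned}
&\textstyle\int z^{d}\,dm<\infty&&\text{if }z<\Lambda_\leftarrow\text{ and }z<2,\\
&\textstyle\int z^{k_\rightarrow}dm<\infty&&\text{if }z<\Lambda_\rightarrow\text{ and }z+\gamma\ln z<2,\\
&\textstyle\int z^{d^+}dm<\infty&&\text{if }z<\Lambda_\rightarrow\text{ and }2z+\gamma\ln z<3.
\end{aligned}\tag{7}$$

### D. From Lebesgue measure to the invariant measure

The invariant density is unbounded, and the upper bound in (F1) would halve the exponents. The next lemma avoids this loss.

**Lemma 6.** Let $F$ be $d$, $k_\rightarrow$ or $d^+$, and let $z$ satisfy the corresponding condition in (7). Then $\mu(F\ge K)\le z^{-K}e^{o(K)}$.

**Proof.** For $r=4$ the density is $1/(\pi\sqrt{1-x^2})$, which is bounded away from $\pm1$. Near $\pm1$ the next two iterates increase the height, so $F\le2$ there. The claim follows from (7).

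Now let the parameter be typical. Fix $\varepsilon$, let $K$ be large, and put $\delta=e^{-4\varepsilon K/\kappa}$.

*Step 1: decomposition of $\mu$.* Start an orbit $x_0,x_1,\dots$ from normalised Lebesgue measure on $A$. By (F1), the law of each $x_n$ is at most $C\mu$.

Call the time $n$ *free* if no pullback of $B(x_n,\delta)$ along $x_{n-1},\dots,x_0$ contains $0$. Univalent pullbacks of one disc are disjoint. Koebe's quarter theorem therefore shows that, restricted to this event, the law of $x_n$ has density at most $C/\delta$.

Call $n$ *exceptional* if $s(x_{n-i})\ge\max\{3K,\chi i/2\}$ for some $i\ge1$. By (F1), this has probability at most $CKe^{-3K/2}\le e^{-K}$.

Suppose $n$ is neither free nor exceptional. Let the $i$-th pullback contain $0$, and let $w=x_{n-i}\in J_\sigma$. By (F2), $|w|\le Ce^{-4\varepsilon K-\chi i}$. Since $n$ is not exceptional, we get $3\varepsilon K\le\sigma<3K$ and $i<3K/\chi$. Two further facts hold.

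- *The time $n-i$ is free.* Otherwise some $i'$-th pullback of $B(w,\delta)$ contains $0$, so $|c_{i'}|\le2e^{-3\varepsilon K}$. By (T2), $i'\ge3K/\chi>i$. Then $s(x_{n-i-i'})\ge\chi i'$ makes $n$ exceptional.
- *We have $i\le p(\sigma)$.* Otherwise $f^pw$ and $c_p$ lie in one pullback, whose diameter is at most $Ce^{-4\varepsilon K}$. This contradicts Lemma 3(a).

Average over $n$ and use the ergodic theorem. For every Borel set $E$ we obtain

$$\mu(E)\le e^{-K}+\frac C\delta\Big[m(E)+\sum_{3\varepsilon K\le\sigma<3K}\ \sum_{i=1}^{p(\sigma)}m(J_\sigma\cap f^{-i}E)\Big].\tag{8}$$

*Step 2: the terms of (8).* Take $E=\{F\ge K\}$ and $t=3\varepsilon K$. For $w\in J_\sigma\cap f^{-i}E$, put $y=f^iw$ and $v=f^pw$.

By Lemma 3, the bound segment has heights at most $t$, and its monotone subsequences have at most $t$ terms. Every point of the segment therefore has out-degree at most $1+t+N_t(fv)$. There are two cases.

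(i) Suppose that $F=k_\rightarrow$, or that $Sy$ belongs to the bound segment. In the latter situation $d(y)\le t<K$, so $F\ne d$. In either situation $N_t(fv)\ge K-2t-1$. By (3), this confines $fv$ to a set of measure at most $Cz^{-K}e^{4t}$.

(ii) Otherwise, let $y'$ be the highest point from $v$ up to the predecessor of $Sy$. Then $s(y')\le t$, $Sy'=Sy$ and $d(y)\le t+d(y')$. Hence $F(y')\ge K-t$. By (4) and (7), this confines $v$ to a set of measure at most $Cz^{-K}e^{3t}$.

By Lemma 3, the maps $w\mapsto v$ and $w\mapsto fv$ both send $m|_{J_\sigma}$ to a measure at most $Cm$. The sum in (8) has $O(K^2)$ terms, so

$$\mu(F\ge K)\le e^{-K}+CK^2e^{(12+4/\kappa)\varepsilon K}z^{-K}.$$

Since $z<2<e$ and $\varepsilon$ is arbitrary, the lemma follows. $\square$

By (1), the three tails decay at least as fast as Theorems 1 and 3 assert. At $r=4$ the conditions on multipliers in (7) are inactive. Indeed, the fixed point $-1$ has multiplier $4$, the fixed point $1/2$ has multiplier $-2$, and every cycle of period $q\ge2$ has multiplier $\pm2^q$. Hence $\Lambda_\rightarrow=\Lambda_\leftarrow=4$.

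## VI. DOMINANT DIAGRAMS: LOWER BOUNDS

### A. High nodes

Fix small $\varepsilon,\eta>0$ and let $\sigma\to\infty$. Consider the windows
$$W_i=\{t_i\le s<t_i+\eta\},\qquad t_i=\varepsilon\sigma+(i-1)\eta,\qquad 1\le i\le N=\lfloor(1-\varepsilon)\sigma/\eta\rfloor.$$
Put
$$\nu=(1-\varepsilon)(1-e^{-\eta}),\qquad Q(j)=e^{-\sigma}\binom{N-2}{j}\nu^j.$$

Lemma 1, with $M=1/\varepsilon$, gives three estimates for large $\sigma$.

- The paths from $W_i$ to a given point above $W_i$, with interior heights below $t_i$, have total weight at least $\nu$. They are up edges.
- For $i'>i$, the paths from $W_{i'}$ to a given point of $W_i$, with interior heights below $t_i$, have total weight at least $\nu e^{t_i-t_{i'}}$. They are down edges.
- The paths from $J_\sigma$ to a given point of $W_1$, with interior heights below $t_1$, have total weight at least $ce^{-\sigma}$.

Choose $j$ of the windows $W_2,\dots,W_{N-1}$. Go from $J_\sigma$ to $W_1$, and then climb through the chosen windows to $W_N$. The nodes visited are the first $j+2$ forward records of height at least $t_1$ after the starting point. So the starting point determines both the path and the choice of windows. Since $m(W_N)\ge ce^{-\sigma}$,

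$$m\{x\in J_\sigma:\ k_\rightarrow(x)\ge j+(1-\varepsilon)\gamma\sigma\}\ge ce^{-\sigma}Q(j).\tag{9}$$

The term in $\gamma$ counts the additional records in the bound segment at $r=4$, all of which lie below $t_1$.

For the in-degree, descend through the chosen windows to $W_1$, and then take an up edge to a given $x\in J_\sigma$. The exponential factors telescope, so the total weight is at least $\nu Q(j)$. The starting node is the $(j+1)$-th backward record of height at least $t_1$, counted back from $x$. Distinct starting nodes thus lead to distinct nodes $x$. By stationarity and $\mu\ge cm$,

$$\mathrm{Prob}(k_\leftarrow\ge j,\ x_0\in E)\ge c\,Q(j)\,m(E)\qquad\text{for }E\subset J_\sigma.\tag{10}$$

Take $j=\lfloor z\sigma\rfloor$. By Stirling's formula, as $\sigma\to\infty$ and then $\eta,\varepsilon\to0$,
$$-\sigma^{-1}\ln Q(j)\to h(z):=z\ln z-z+1.$$
Use (10) with $E=J_\sigma$, then (9), and then (10) with $E$ the set in (9). The upper limits defining $\lambda_\leftarrow$, $\lambda_\rightarrow$ and $\lambda$ are at most, respectively,

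$$\frac{1+h(z)}{z},\qquad\frac{1+h(z)}{z+\gamma},\qquad\frac{1+2h(z)}{2z+\gamma}.$$

These quotients equal $\ln z$ when $z=2$, when $z+\gamma\ln z=2$, and when $2z+\gamma\ln z=3$, respectively. This matches section V and proves Theorem 3. $\square$

### B. Repelling cycles

Let the parameter be typical, and let $\xi$ be the highest point of a cycle in $A$, of period $q$. Put $g=f^q$ if the multiplier is positive and $g=f^{2q}$ otherwise. Let $\Lambda=g'(\xi)>1$. By (T3), the critical orbit does not meet the cycle, so the cycle lies in the interior of $A$. Near $\xi$, the map $g$ is smoothly conjugate to multiplication by $\Lambda$.

*Out-degree.* By (F1), some path leads from a small neighbourhood of $0$ to $\xi$. Stop it at its first visit to $\pm\xi$, and start it at the last earlier point $y$ higher than $\xi$. This path has nonzero derivative, $y$ is interior to $A$, and the interior points of the path are lower than $\xi$.

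Perturb $y$ so that the path ends on the higher side of $\pm\xi$, within distance $c\Lambda^{-K}$. The admissible starting points fill an interval of length at least $c'\Lambda^{-K}$. The next $K$ iterates of $g$ are forward records, and they remain lower than the starting point. Therefore
$$\mathrm{Prob}(k\ge K)\ge\mathrm{Prob}(k_\rightarrow\ge K)\ge c\Lambda^{-K}.$$

*In-degree.* Suppose the multiplier is positive. Almost every point eventually rises above $\xi$. So there are a small interval $V$, close to $\xi$ on its lower side, and a time $n$ with the following property: $f^nV$ is higher than $\xi$, while $V,\dots,f^{n-1}V$ are lower than $\xi$ by a fixed margin.

For $v\in V$, the local preimages $g^{-j}v$ rise monotonically to $\xi$. All except a bounded number $j_0$ of them are backward records visible from $f^nv$. The interval $g^{-K-j_0}V$ has length at least $c\Lambda^{-K}$, so
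$$\mathrm{Prob}(k_\leftarrow\ge K)\ge c\Lambda^{-K}.$$

Minimise over the cycles and combine with subsection A. The resulting bounds match section V, which proves Theorem 1. $\square$

## VII. PARAMETERS NEAR $r=4$: WHITE-NOISE EXPONENTS

**Proof of Theorem 2.** We use the parameter exclusion theorem of Benedicks and Carleson [11, §2]. It provides $b_0>0$ such that, for every sufficiently small $\alpha>0$, each left neighbourhood of $a=2$ contains a set of positive measure on which

$$|Df^n(c_1)|\ge e^{b_0n}\quad\text{and}\quad|c_n|\ge e^{-\alpha n}\qquad\text{for all }n\ge1.$$

These maps have no attracting cycle, so almost all of them are typical.

Take $\alpha<b_0/6$ and $\varepsilon=1/2$. Then $p\le3\sigma/(2b_0)+2$, and (2) tends to zero uniformly over these parameters. By the proof of Lemma 3(b), there are $\sigma_0$ and $b_1>0$, independent of $a$, such that $|Df^p|\ge2e^{b_1p}$ on $J_\sigma$ for all $\sigma\ge\sigma_0$.

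Now measure derivatives in the metric $|dx|/\sqrt{\beta^2-x^2}$. The density of this metric is smallest at $0$, so each of these blocks of $p$ iterates still expands by at least $e^{b_1p}$. The identity
$$\beta^2-f(x)^2=a(\beta^2-x^2)(\beta-1+ax^2)$$
shows that a single iterate expands by

$$2\Big(1+\frac{\beta-1}{ax^2}\Big)^{-1/2}.$$

Since $\beta\to1$ as $a\to2$, this factor is at least $3/2$ on $\{s<\sigma_0\}$ for $a$ close to $2$.

Split the infinite orbit of a periodic point of $A$ into such blocks and single iterates. If its period is $q$, its multiplier has modulus at least $e^{b_2q}$, where $b_2=\min\{b_1,\ln(3/2)\}$. This exceeds $2$ for all $q$ larger than some $q_0$ independent of $a$.

The finitely many cycles of period at most $q_0$ are continuations of those at $a=2$. There, the positive multipliers and the squares of the negative ones are all at least $4$. Hence $\Lambda_\rightarrow>2$ for the selected parameters close enough to $2$, and Theorem 1 gives the exponents. $\square$

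## VIII. DISCUSSION

We have determined the degree exponents of almost every chaotic logistic map, without truncating the diagrams and without an entropic hypothesis. A large degree arises in one of two ways. A very high node sees many records, at the same exponential cost as in white noise. Alternatively, an orbit drifts away from a repelling cycle, at a cost per record fixed by the multiplier. The more probable mechanism sets the exponent.

At $r=4$ the critical orbit lands on a fixed point, so every high node also sees a long deterministic staircase. This accounts for the inequality $\lambda<\ln(3/2)$ observed for that map in [4]. Theorem 2 shows that the inequality is not a consequence of chaos. It fails on sets of chaotic parameters of positive measure arbitrarily close to $r=4$, where the in-degree and out-degree exponents also coincide. In particular, $\lambda$ is discontinuous at $r=4$.

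The results concern asymptotic tails. They do not give the individual degree probabilities in closed form, and a slope fitted over a short range of degrees may differ from the limit. We have also not decided whether $\Lambda_\rightarrow\ge2$ holds at every typical parameter. If it does, Theorem 1 gives the white-noise exponents for almost every chaotic logistic map.
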